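\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\el}{ell}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\Q{\mathbf{Q}}
\def\O{\mathcal{O}}
\def\Ei{\mathsf{E}}
\def\Zt{Z_{\mathrm{top}}}

\title{\bf An Elliptic A'Campo Formula for Isolated Hypersurface Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Witten's elliptic genus is defined for weighted homogeneous singularities. We extend it to all isolated hypersurface singularities by a formula on an embedded resolution. The extension is multiplicative for Thom--Sebastiani sums and its constant term is the spectrum. It determines the monodromy zeta function and all the topological zeta functions of Denef and Loeser. It is a finite sum of quasi-Jacobi forms, and in $n$ variables each pole $-\lambda\neq-1$ of a topological zeta function gives a non-zero summand of index $n/2-\lambda$. As an application, Hertling's variance equality is extended to all isolated singularities and written on an embedded $\Q$-resolution.
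\end{abstract}

\section*{Introduction}

An embedded resolution produces a list of divisors with two integers attached to each of them. Several classical invariants are read from this list, and the relations between them are a central subject in Singularity Theory. In this paper three of them are obtained as limits of one function on an elliptic curve. We begin by recalling them.

Let $f:(\C^n,0)\to(\C,0)$ have an isolated critical point with Milnor number $\mu$. For an exceptional divisor $E_i$ of an embedded resolution, let $N_i$ be the order of $f$ and $\nu_i-1$ the order of the Jacobian along $E_i$. Let $E_i^\circ$ be the part of $E_i$ lying on no other component of the total transform. A'Campo~\cite{AC75} proved that the monodromy zeta function is
$$
\prod_i(1-t^{N_i})^{\chi(E_i^\circ)},
$$
and Mart\'{\i}n-Morales~\cite{MM13} extended the formula to embedded $\Q$-resolutions. Steenbrink's spectrum $\alpha_1,\ldots,\alpha_\mu\in(0,n)$ selects a logarithm of each monodromy eigenvalue~\cite{St77}. The zeta functions of Denef and Loeser~\cite{DL92,DL98} have their poles among $-1$ and the numbers $-\nu_i/N_i$. The monodromy conjecture predicts that these poles give eigenvalues.

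When $f$ is weighted homogeneous, with weights $p_1,\ldots,p_n$ and degree $d$, one function contains both the spectrum and the pole. It is Witten's elliptic genus~\cite{Wi94},
\begin{equation}\label{witten}
\prod_{l=1}^n\frac{\theta\big((1-p_l/d)z\big)}{\theta(p_lz/d)}.
\end{equation}
Its constant term is the generating function of the spectrum. It is a Jacobi form of index $n/2-\lambda$, where $-\lambda=-\sum p_l/d$ is the non-trivial candidate pole. Geometric interpretations were given by Ma and Zhou~\cite{MZ04} and by Libgober~\cite{Li15}. They use the weights, and to our knowledge no definition was available for a general singularity.

\vspace{0.25cm}

Our aim is to remove the homogeneity assumption. To every $f$ we attach a function
$$
\Ell_f(z,\tau)=\sum_{\lambda}\Ell_{f,\lambda}(z,\tau),
$$
the sum being finite, with the following properties.
\begin{itemize}
\item Its constant term is $\sum_jy^{\alpha_j-n/2}$, where $y=e^{-z}$, and $\Ell_{f,\lambda}$ is a quasi-Jacobi form of index $n/2-\lambda$ (Theorem~\ref{main}).
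\item It determines the $\chi_y$-realization of the motivic zeta function and all twisted topological zeta functions. A pole $-\lambda\neq-1$ of any of the latter forces $\Ell_{f,\lambda}\neq0$ (Theorem~\ref{main}).
\item It equals~\eqref{witten} in the weighted homogeneous case (Theorem~\ref{qh}).
\item It is multiplicative for sums in separate variables (Theorem~\ref{TS}).
\end{itemize}
Modularity then gives the variance of the spectrum in terms of the poles of the topological zeta functions (Theorem~\ref{var}). The monodromy conjecture itself is not proved here.

The construction rests on the elliptic genus of pairs of Borisov and Libgober~\cite{BL03}. Sums of theta quotients over cones come from~\cite{BG01,BL05}, and the role of Fay's identity under blow-ups is explained in~\cite{RW20}. The proof of Theorem~\ref{qh} adapts Liu's rigidity argument~\cite{Liu96} and the residue method of~\cite{MZ04}.

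The variance was computed by Hertling~\cite{He01} in the weighted homogeneous case. Our method is the modular derivation of the Libgober--Wood identity~\cite{LW90,Gr99}. Related formulas for curves, polytopes and analytic torsion are in~\cite{Br04,Do16,EF26}. The variance is also the subject of the recent preprint~\cite{GSV26}, with which we have not made a detailed comparison. For this reason no priority is claimed for the numerical identity~\eqref{varQ}.

\vspace{0.25cm}

The paper is organized as follows. Section~\ref{prelim} collects what is needed about resolutions and theta functions. In \S\ref{mainsec} we introduce an elliptic zeta function, compute its limits, and deduce the main theorem. Weighted homogeneous singularities and the variance are treated in \S\ref{apps}, and Thom--Sebastiani sums in \S\ref{sums}. The example in \S\ref{why} shows that ordinary Jacobi forms do not suffice.

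Throughout, $\tau$ lies in the upper half-plane, $q=e^{2\pi i\tau}$, $y=e^{-z}$ and $\Lambda=2\pi i(\Z+\tau\Z)$. We put $\epsilon=(-1)^{n-1}$. Sums over $\alpha$ run through the spectrum with multiplicities. Finally, $\delta_\beta=1$ for $\beta\in\Z$ and $\delta_\beta=0$ otherwise.

\section{Preliminaries}\label{prelim}

\subsection{Embedded resolutions and zeta functions}

\begin{defi}
A \emph{model} of $f$ consists of a smooth projective variety $X$, a point $o\in X$, and an effective divisor $H$, smooth outside $o$, such that $(X,H,o)$ is analytically isomorphic to $(\C^n,\{f=0\},0)$.

A \emph{resolution} of the model is a projective birational morphism $\pi:Y\to X$, with $Y$ smooth, such that $\pi^{-1}(H)$ and the exceptional locus form a simple normal crossing divisor $D=E_0+\cdots+E_r$. Here $E_0$ is the strict transform of $H\setminus\{o\}$, assumed smooth, and $E_1,\ldots,E_r$ are irreducible. The resolution is \emph{local} if it is the blow-up of an ideal supported at $o$. For $n=1$ we take $\pi=\mathrm{id}$ and $E_1=\{o\}$.
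\end{defi}

\begin{lemma}\label{models}
There is a model with $X=\P^n$. Given a finite set $C\subset\P^1\setminus\{0\}$, there is also a model with a morphism $\bar f:X\to\P^1$, smooth over $C$, such that $H=\bar f^*(0)$ and the germ of $\bar f$ at $o$ is right equivalent to $f$.
\end{lemma}

\begin{proof}
By finite determinacy we may assume that $f$ is a polynomial. Let $P=f+P_k$ and $Q=1+Q_k$, where $P_k,Q_k$ are general forms of large degree $k$. Then $P$ and $P/Q$ are right equivalent to $f$. Forms of degree $k$ have no common zero in $\P^n\setminus\{o\}$. By Bertini's theorem, the hypersurfaces $P=cQ$ with $c\in C\cup\{0\}$ are smooth outside $o$, and so is the base locus of the pencil. Take $\P^n$ for the first model and its blow-up along the base locus for the second.
\end{proof}

Write $\pi^*H=\sum N_iE_i$ and $K_{Y/X}=\sum(\nu_i-1)E_i$, with $N_0=\nu_0=1$. For $I\subset\{0,\ldots,r\}$ let $E_I=\bigcap_{i\in I}E_i$, let $D_I=\sum_{j\notin I}E_j|_{E_I}$, and let $E_I^\circ=E_I\setminus D_I$.

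Suppose that $\pi$ is local. Let $M$ be the least common multiple of the $N_i$, and let $\mathcal I$ be the set of those $I$ which contain some $i\geq1$. The zeta functions of Denef and Loeser that we use are
$$
\Zt^{(m)}(s)=\sum_{\substack{I\in\mathcal I\\ m|N_i\ \forall i\in I}}\frac{\chi(E_I^\circ)}{\prod_{i\in I}(\nu_i+N_is)},\qquad
Z_y(T)=\sum_{I\in\mathcal I}\chi_y(E_I^\circ)\prod_{i\in I}\frac{1-y}{1-y^{\nu_i}T^{-N_i}}.
$$
Here $\chi_y=\sum_{k,p}(-1)^k\dim\mathrm{gr}_F^pH_c^k\cdot y^p$. Thus $y^{-n}Z_y$ is the $\chi_y$-realization of the local naive motivic zeta function. We write $\Zt=\Zt^{(1)}$.

For $\beta\in\R$ put
$$
\chi_y(I,\beta)=\sum_p(-y)^p\,\chi\Big(E_I,\ \Omega^p_{E_I}(\log D_I)\otimes\O\big(-D_I-\lfloor\beta\pi^*H\rfloor\big)\Big).
$$
One has $\chi_y(I,0)=\chi_y(E_I^\circ)$. More generally, if $I\in\mathcal I$ and $\beta N_i\in\Z$ for all $i\in I$, this is the $\chi_y$-genus of an eigenspace in the cohomology of the usual cyclic cover of $E_I^\circ$, see~\cite{EV92}. The description of the spectrum on a resolution therefore reads as follows.

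\begin{theo}[\cite{St77}, {\cite[Th.~4.3.1]{DL98}}]\label{spec}
For every $\beta\in\R$,
$$
\sum_{\substack{I\in\mathcal I\\ \beta N_i\in\Z\ \forall i\in I}}(1-y)^{|I|-1}\chi_y(I,\beta)=\delta_\beta+\epsilon\sum_{\alpha+\beta\in\Z}y^{\lfloor\alpha\rfloor}.
$$
\end{theo}

\subsection{Embedded $\Q$-resolutions}

In an embedded $\Q$-resolution the ambient space is locally $\C^n/G$, with $G$ finite, diagonal and small, and $f$ becomes a monomial~\cite{MM13}. Stratify the fiber over the origin so that along each stratum $S$ the following are constant: the group $G_S$, the monomial $x^N=x_1^{N_1}\cdots x_k^{N_k}$, and the numbers $\nu_1,\ldots,\nu_k$.

Let $m_S$ be the largest $m$ such that $x^N$ is the $m$-th power of a $G_S$-invariant monomial. For $k=1$ this is the multiplicity used in~\cite{MM13}. In that case $G_S$ acts freely outside $x_1=0$, so $m_S=N_1/|G_S|$.

\begin{prop}\label{Qres}
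One has $\displaystyle\Zt^{(m)}(s)=\sum_{S,\ m|m_S}\frac{\chi(S)\,|G_S|}{\prod_{i=1}^k(\nu_i+N_is)}$.
\end{prop}

\begin{proof}
Write $g\in G_S$ as $\mathrm{diag}(e^{2\pi ig_l})$ with $0\leq g_l<1$, and put $(N_l,\nu_l)=(0,1)$ for $l>k$. By~\cite[Th.~4]{LMVV20},
$$
Z_y(T)=\sum_S\chi_y(S)\Big(\sum_{g\in G_S}y^{\sum\nu_lg_l}\,T^{-\sum N_lg_l}\Big)\prod_{i=1}^k\frac{1-y}{1-y^{\nu_i}T^{-N_i}}.
$$
By definition, $\Zt^{(m)}(s)$ is the limit of $Z_y(e^{2\pi i/m}y^{-s})$ as $y\to1$. A stratum survives only if $m$ divides every $N_l$. The inner sum then tends to the sum of a character of $G_S$, which is trivial exactly when $x^{N/m}$ is invariant.
\end{proof}

\subsection{The Kronecker function}

Put
$$
\theta(x)=(e^{x/2}-e^{-x/2})\prod_{k\geq1}\frac{(1-q^ke^x)(1-q^ke^{-x})}{(1-q^k)^2},\qquad
F(x,a)=\frac{\theta(x+a)}{\theta(x)\theta(a)}.
$$
The following facts are classical, see for instance~\cite{Za91,RW20}. The function $F$ is symmetric. In the variable $a$ it has simple poles on $\Lambda$, with residue $1$ at the origin, and $xF(x,a)$ is a power series in $x$ with constant term $1$. For $\omega=2\pi i(j+k\tau)\in\Lambda$,
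\begin{equation}\label{per}
\theta(x+\omega)=(-1)^{j+k}q^{-k^2/2}e^{-kx}\theta(x),\qquad F(x,a+\omega)=e^{-kx}F(x,a).
\end{equation}
Fay's identity is
\begin{equation}\label{fay}
F(x,a)F(x',a')=F(x-x',a)F(x',a+a')+F(x'-x,a')F(x,a+a').
\end{equation}
For real $\beta$, the product formula gives
\begin{equation}\label{lim}
\lim_{\mathrm{Im}\,\tau\to\infty}F(x,a+2\pi i\beta\tau)=e^{-\lfloor\beta\rfloor x}\Big(\frac1{e^x-1}+\frac{\delta_\beta}{1-e^{-a}}\Big),
\end{equation}
locally uniformly away from the poles of the right-hand side.

Let $\Ei=1-24\sum_{k\geq1}kq^k/(1-q^k)$. The Weierstrass function of $\Lambda$ is $\sigma(x)=e^{-\Ei x^2/24}\theta(x)$. Hence $\widehat F(x,a)=e^{-\Ei xa/12}F(x,a)$ depends only on $(x,a,\Lambda)$, and it is homogeneous of degree $-1$ when these are scaled together. Its multiplier under $a\mapsto a+\omega$ is $e^{\eta(\omega)x}$, where $\eta(\omega)=-k-\Ei\omega/12$. The $\QQ$-linear extension of $\eta$ is thus also homogeneous of degree $-1$ in $(\omega,\Lambda)$.

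For $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in SL(2,\Z)$ put $\varrho=C\tau+D$ and $\tau'=(A\tau+B)/\varrho$. The lattice of $\tau'$ is $\Lambda/\varrho$, and $\Ei(\tau')=\varrho^2\Ei(\tau)+12C\varrho/2\pi i$.

\begin{defi}[cf.~\cite{Li11}]\label{qj}
A meromorphic function $\phi(z,\tau)$ is a \emph{quasi-Jacobi form} of weight $0$ and index $\kappa$ if there are meromorphic functions $\phi_0=\phi,\phi_1,\ldots,\phi_l$ and an integer $L\geq1$ such that
\begin{align*}
\phi(z/\varrho,\tau')&=e^{\kappa Cz^2/2\pi i\varrho}\sum_{b=0}^l\Big(\frac{Cz}{2\pi i\varrho}\Big)^b\,\frac{\phi_b(z,\tau)}{b!},\\
\phi(z+\omega,\tau)&=q^{-\kappa k^2}e^{-2\kappa kz}\sum_{b=0}^l(-k)^b\,\frac{\phi_b(z,\tau)}{b!}\qquad(\omega\in L\Lambda).
\end{align*}
The least possible $l$ is the \emph{depth}. Forms of depth $0$ are meromorphic Jacobi forms.
\end{defi}

\section{Statement and Proof of the Main Theorem}\label{mainsec}

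We first construct a function of two elliptic variables. The second variable replaces the variable of the zeta functions. The elliptic genus will be a weighted sum of residues in that variable.

\subsection{A result by Borisov and Libgober}

For a manifold $Y$ with Chern roots $x_j$, let $\el(Y)=\prod_jx_jF(x_j,z)$. Denote by $e_i$ and $h$ the cohomology classes of $E_i$ and $H$.

\begin{theo}[{\cite[\S3]{BL03}}]\label{BL}
Let $\Delta$ be a $\QQ$-divisor on a smooth projective variety $X$. Let $\pi:Y\to X$ be a log resolution with $K_Y=\pi^*(K_X+\Delta)+\sum(b_i-1)E_i$ and all $b_i>0$. Then
$$
\int_Y\el(Y)\prod_i\frac{F(e_i,b_iz)}{F(e_i,z)}
$$
does not depend on $\pi$.
\end{theo}

\begin{defi}
Take any resolution of a model of $f$, and put $a_i=\nu_iz+N_iw$. The \emph{elliptic zeta function} of $f$ is
\begin{equation}\label{def}
\Psi_f(z,w)=\int_Y\el(Y)\prod_{i=1}^r\frac{F(e_i,a_i)}{F(e_i,z)}\,F(z+e_0,w)-\int_X\el(X)\,F(z+h,w).
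\end{equation}
\end{defi}

The factor of $E_0$ has the same shape as the others, because
\begin{equation}\label{e0}
F(z+e_0,w)=F(z,w)\,\frac{F(e_0,a_0)}{F(e_0,z)}.
\end{equation}

\begin{prop}\label{basic}
The function $\Psi_f$ depends only on the germ $\{f=0\}$. Moreover:
\begin{enumerate}
\item $\Psi_f(z,w+\omega)=e^{-kz}\Psi_f(z,w)$ and $\Psi_f(z+\omega,w)=e^{-kw}\Psi_f(z,w)$ for $\omega=2\pi i(j+k\tau)\in\Lambda$. Thus $\Psi_f/F(z,w)$ is elliptic in both variables.
\item $\widehat\Psi_f=e^{-\Ei zw/12}\Psi_f$ is homogeneous of degree $-n-1$ in $(z,w,\Lambda)$.
\item Take a local resolution and $z\notin\QQ\Lambda$. Every pole in $w$ has the form $-\lambda z+\xi$, with $\lambda=\nu_i/N_i$ and $N_i\xi\in\Lambda$ for some $i\geq1$. Its order is at most the largest number of exceptional divisors of ratio $\lambda$ through a point.
\end{enumerate}
\end{prop}

\begin{proof}
Let $w=sz$ with $s\in\QQ_{>0}$. By~\eqref{e0} and Theorem~\ref{BL}, applied to $\Delta=-sH$, the value of~\eqref{def} does not depend on $\pi$. A meromorphic function is determined by its restrictions to these infinitely many hyperplanes, so the same holds for all $w$.

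Now let $\pi$ be local. The class $TY-\pi^*TX$ is supported on $\pi^{-1}(o)$. Let $c_k^{\rm loc}$ be its Chern classes with that support. The classes $c_k^{\rm loc}$ and $e_1,\ldots,e_r$ annihilate $\pi^*H^{>0}(X)$. Also $c_k(Y)=\pi^*c_k(X)+c_k^{\rm loc}$ and $e_0=\pi^*h-\sum_{i\geq1}N_ie_i$. Hence, for every power series $P$,
\begin{multline}\label{local}
\int_YP\big(c(Y),e_0,e_1,\ldots,e_r\big)-\int_XP\big(c(X),h,0,\ldots,0\big)\\
=\int_YP\Big(c^{\rm loc},-\sum_{i\geq1}N_ie_i,e_1,\ldots,e_r\Big).
\end{multline}
The right-hand side is computed over a small ball around $o$. An ideal supported at $o$ can be carried from one model to any other, so $\Psi_f$ does not depend on the model.

Formula~\eqref{local} also shows that $\Psi_f$ is unchanged if both integrands are multiplied by the exponential of a linear combination of $h$ and $c_1(X)$. We use this together with
$$
\sum_{i\geq0}N_ie_i=\pi^*h,\qquad c_1(Y)+\sum_{i\geq1}(\nu_i-1)e_i=\pi^*c_1(X).
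$$
By~\eqref{per}, translating $w$ by $\omega$ multiplies both integrands by $e^{-k(z+h)}$, and translating $z$ multiplies them by $e^{-k(w+c_1(X))}$. This gives (1). Replacing $F$ by $\widehat F$ multiplies them by $e^{-\Ei(zw+zc_1(X)+wh)/12}$. The new integrands are homogeneous of degree $-1$ when the cohomology classes are scaled too. Taking the part of degree $n$ gives (2).

The factor $F(e_i,a_i)/F(e_i,z)$ has simple poles at $a_i\in\Lambda$, with residues divisible by $e_i$. The only other candidates are the points $w\in\Lambda$. The residue at $w=0$ is
$$
\int_Y\el(Y)\prod_{i\geq1}\frac{F(e_i,\nu_iz)}{F(e_i,z)}-\int_X\el(X),
$$
which vanishes by Theorem~\ref{BL} with $\Delta=0$. This proves (3).
\end{proof}

From here until \S\ref{sums} all resolutions are local.

\subsection{Limits of the elliptic zeta function}

\begin{prop}\label{limits}
The function $\Psi_f$ has the following limits.
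\begin{enumerate}
\item \emph{(Spectrum)} If $\beta\in\R$ and $M\beta\notin\Z$, then
$$
\lim_{\mathrm{Im}\,\tau\to\infty}(1-y)^{n+1}\Psi_f(z,v+2\pi i\beta\tau)=\epsilon\sum_\alpha y^{\lceil\alpha+\beta\rceil}.
$$
\item \emph{($\chi_y$-zeta function)} With $T=e^v$,
$$
\lim_{\mathrm{Im}\,\tau\to\infty}(1-y)^{n+1}\Psi_f(z,v)=\frac{(T-y)Z_y(T)-(1-y)T}{T-1}+\epsilon\sum_\alpha y^{\lfloor\alpha\rfloor+1}.
$$
\item \emph{(Topological zeta functions)} If $\xi$ has order $m$ in $\C/\Lambda$, then
$$
\lim_{z\to0}z^{n+1}\Psi_f(z,\xi+sz)=\epsilon\mu+
\begin{cases}\big((s+1)\Zt(s)-1\big)/s,&m=1,\\ \Zt^{(m)}(s),&m>1.\end{cases}
$$
\item \emph{(Monodromy zeta function)} If $Mw\notin\Lambda$, then
$$
z^{n+1}\Psi_f(z,w)=\epsilon\mu+z\Big(\sum_{i=1}^r\chi(E_i^\circ)\frac{\theta'}{\theta}(N_iw)-\frac{\theta'}{\theta}(w)\Big)+O(z^2).
$$
\end{enumerate}
\end{prop}

\begin{proof}
Take $X=\P^n$ and a smooth hypersurface $H'$ of the same degree as $H$. Put
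$$
\mathcal L=\frac{\el(Y)}{\prod_{i=0}^re_iF(e_i,z)},\qquad
\mathcal E=\int_Y\mathcal L\,\prod_{i=0}^re_iF(e_i,a_i).
$$
Let $\mathcal E'$ be the same integral for $(X,H')$ and the identity map. By~\eqref{e0}, $\Psi_f=F(z,w)(\mathcal E-\mathcal E')$.

Let $w=v+2\pi i\beta\tau$, with $\beta$ any real number, and let $\mathrm{Im}\,\tau\to\infty$. By~\eqref{lim}, $xF(x,z)$ tends to $\td(x)(1-ye^{-x})/(1-y)$. Therefore $(1-y)^n$ times the integrand of $\mathcal E$ tends to
$$
\td(Y)\sum_p(-y)^p\ch\Omega_Y^p(\log D)\,\prod_{i=0}^re^{-\lfloor\beta N_i\rfloor e_i}\Big(\ch\O(-E_i)+\frac{\delta_{\beta N_i}\ch\O_{E_i}}{1-y^{\nu_i}T^{-N_i}}\Big).
$$
The restriction of $\Omega^1_Y(\log D)$ to $E_I$ is an extension of $\O^{|I|}$ by $\Omega^1_{E_I}(\log D_I)$. By the Riemann--Roch theorem,
\begin{equation}\label{cusp}
\lim(1-y)^n\mathcal E=\sum_{I,\ \beta N_i\in\Z\ \forall i\in I}\chi_y(I,\beta)\prod_{i\in I}\frac{1-y}{1-y^{\nu_i}T^{-N_i}}.
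\end{equation}

Let $V_\beta(T)$ be the limit of $(1-y)^{n+1}\Psi_f$. For $M\beta\notin\Z$ it is independent of $T$ and locally constant in $\beta$, and we write $V(\beta)$. Applying~\eqref{lim} factor by factor shows that $V_\beta(0)=V(\beta+0)$ and $V_\beta(\infty)=V(\beta-0)$ for every $\beta$. We claim that
\begin{equation}\label{jump}
V(\beta-0)-V(\beta+0)=\epsilon(1-y)\sum_{\alpha+\beta\in\Z}y^{\alpha+\beta}.
\end{equation}
Since $V(\beta+1)=yV(\beta)$, it is enough to take $0\leq\beta<1$.

If $0<\beta<1$, then $(1-y)F(z,w)$ tends to $y$, and only the terms of~\eqref{cusp} with $I\in\mathcal I$ depend on $T$. So~\eqref{jump} follows from Theorem~\ref{spec}.

For $\beta=0$ put $A=\chi_y(X\setminus H)-\chi_y(X\setminus H')$ and $B=\chi_y(H\setminus\{o\})-\chi_y(H')$. Then $A+B=-1$, and
\begin{align*}
V_0(T)&=\frac{T-y}{T-1}\Big(Z_y(T)+A+B\,\frac{(1-y)T}{T-y}\Big)\\
&=\frac{(T-y)Z_y(T)-(1-y)T}{T-1}+yA.
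\end{align*}
The jump is $Z_y(\infty)-(1-y)$, and Theorem~\ref{spec} again gives~\eqref{jump}.

Both sides of (1) have the jumps~\eqref{jump}, and both are multiplied by $y$ when $\beta$ increases by $1$. Their difference is constant in $\beta$, and hence zero. This proves (1). It also gives $yA=V(+0)=\epsilon\sum y^{\lfloor\alpha\rfloor+1}$, which proves (2). In particular $A=\epsilon\mu$ at $y=1$.

For (3) and (4), note that $z^n\mathcal E$ is obtained from $\mathcal E$ by multiplying every $x_j$ and $e_i$ by $z$. Since $zxF(zx,z)=1+x+O(z^2)$, the class $\mathcal L$ becomes $c(TY(-\log D))+O(z^2)$. Moreover,
$$
\int_Yc\big(TY(-\log D)\big)\prod_{i\in I}e_i=\chi(E_I^\circ).
$$
In (3), $ze_iF(ze_i,a_i)$ tends to $1+e_i/(\nu_i+N_is)$ if $m|N_i$, and to $1$ otherwise. The factor $zF(z,w)$ tends to $(s+1)/s$ if $m=1$, and to $1$ otherwise. In (4) these two factors are $1+ze_i\frac{\theta'}{\theta}(N_iw)$ and $1+z\frac{\theta'}{\theta}(w)$, modulo $z^2$. Both formulas follow on subtracting $\mathcal E'$ and using $A+B=-1$.
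\end{proof}

All these limits are locally uniform away from the poles of the individual factors.

\subsection{The elliptic genus of a singularity}

For a torsion point $\xi=2\pi i(\gamma+\beta\tau)$, with $\gamma,\beta\in\QQ$, put
$$
\Psi_\xi(z,u)=e^{\beta z}\,\Psi_f(z,\xi+u).
$$
By Proposition~\ref{basic}(1), this depends only on $\xi$ modulo $\Lambda$.

\begin{defi}
The \emph{elliptic genus} of $f$ is $\Ell_f=\sum_{\lambda\in\QQ}\Ell_{f,\lambda}$, where
$$
\Ell_{f,\lambda}(z,\tau)=\epsilon\,\theta(z)^n\sum_{\xi\in\QQ\Lambda/\Lambda}\ \Res_{u=-\lambda z}\Psi_\xi(z,u).
$$
\end{defi}

The residues are taken for $z\notin\QQ\Lambda$, and they extend meromorphically in $(z,\tau)$. Both sums are finite by Proposition~\ref{basic}(3).

\begin{theo}\label{main}
Let $f:(\C^n,0)\to(\C,0)$ have an isolated critical point.
\begin{enumerate}
\item $\Ell_{f,\lambda}$ is a quasi-Jacobi form of weight $0$ and index $n/2-\lambda$. It vanishes unless $\lambda=\nu_i/N_i$ for some $i\geq1$. It is a Jacobi form if the exceptional divisors with this ratio are pairwise disjoint.
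\item $\displaystyle\lim_{\mathrm{Im}\,\tau\to\infty}\Ell_f(z,\tau)=\sum_\alpha y^{\alpha-n/2}$.
\item Together with $n$, the function $\Ell_f$ determines $\Psi_f$. Hence it determines the monodromy zeta function, $Z_y$, and every $\Zt^{(m)}$.
\item If $-\lambda\neq-1$ is a pole of order $l$ of some $\Zt^{(m)}$, then $\Ell_{f,\lambda}$ is non-zero and has depth at least $l-1$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Let $R=\sum_\xi\Psi_\xi$, the sum being over the $M$-torsion points of $\C/\Lambda$, and put
$$
\phi_b=\epsilon\,\theta(z)^n\Res_{u=-\lambda z}(u+\lambda z)^bR(z,u).
$$
Then $\phi_0=\Ell_{f,\lambda}$. We have
\begin{equation}\label{hom}
e^{-\Ei zu/12}R(z,u)=\sum_\xi e^{-\eta(\xi)z}\,\widehat\Psi_f(z,\xi+u),
\end{equation}
which is homogeneous of degree $-n-1$ in $(z,u,\Lambda)$. Consequently,
$$
R(z/\varrho,u/\varrho;\tau')=\varrho^{n+1}e^{Czu/2\pi i\varrho}R(z,u;\tau).
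$$
In the same way, $\theta(z/\varrho;\tau')=\varrho^{-1}e^{Cz^2/4\pi i\varrho}\theta(z;\tau)$. Expanding the exponential at $u=-\lambda z$ gives the first law of Definition~\ref{qj}, with $\kappa=n/2-\lambda$.

Let $\omega=2\pi i(j+k\tau)$ be any element of $\Lambda$. In the definition of $\Ell_{f,\lambda}(z+\omega)$, use Proposition~\ref{basic}(1) and replace the summation variable $\xi$ by $\xi+\lambda\omega$. This gives
\begin{equation}\label{shift}
\frac{\Ell_{f,\lambda}(z+\omega)}{\epsilon\,\theta(z+\omega)^n}=e^{\lambda k(2z+\omega)}\sum_\xi e^{2\pi i(j\beta-k\gamma)}\Res_{u=-\lambda z}e^{-k(u+\lambda z)}\Psi_\xi(z,u).
\end{equation}
For $\omega\in2M\Lambda$ this is the second law. The other assertions follow from Proposition~\ref{basic}(3).

(2) For $M\beta\notin\Z$ put $W(\beta)=\int_0^1\Psi_f\big(z,2\pi i(t+\beta\tau)\big)\,dt$. Let $z$ stay in a compact subset of $\C\setminus2\pi i\Z$, and let $\mathrm{Im}\,\tau$ be large. For $\beta\in\frac1M\Z$, the poles between the paths of $W(\beta-\frac1{2M})$ and $W(\beta+\frac1{2M})$ are exactly those whose torsion point has second coordinate $\beta$. By the residue theorem,
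$$
\Ell_f=\epsilon\,\theta(z)^n\sum_{\beta\in\frac1M\Z/\Z}y^{-\beta}\Big(W\big(\beta-\tfrac1{2M}\big)-W\big(\beta+\tfrac1{2M}\big)\Big).
$$
Now $\theta(z)\to y^{-1/2}(1-y)$ and $W\to(1-y)^{-n-1}V$. So (2) follows from~\eqref{jump}.

(3) Fix $z\notin\QQ\Lambda$ and $j$, and let $k$ vary in a residue class modulo $M$. The right-hand side of~\eqref{shift} is then $q^{\lambda k^2}e^{\lambda k(2z+2\pi ij)}$ times a polynomial in $k$. Non-zero sequences of this kind have different growth for different $\lambda$. Therefore $\Ell_f$ determines each of these polynomials.

Fourier inversion in $(j,k)$ modulo $M$ recovers the polynomial $\Res e^{-k(u+\lambda z)}\Psi_\xi$ for every $\xi$, and so every polar part of $\Psi_f$ in $w$. An entire function of $w$ with the multipliers of Proposition~\ref{basic}(1) is zero when $z\notin\Lambda$, as its Fourier series shows. Hence the polar parts determine $\Psi_f$, and Proposition~\ref{limits} gives the rest.

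(4) By Proposition~\ref{limits}(3), some $\Psi_\xi$ has a pole of order at least $l$ along $u=-\lambda z$. By Fourier inversion, one of the polynomials in the proof of (3) is non-zero of degree at least $l-1$. The second law of Definition~\ref{qj}, applied at a translate of $z$, bounds the degree of that polynomial by the depth.
\end{proof}

\section{Applications and Examples}\label{apps}

We first check that the definition extends Witten's.

\begin{theo}\label{qh}
Let $f$ be weighted homogeneous with weights $p_1,\ldots,p_n$ and degree $d$, and let $\lambda=\sum p_l/d$. Then $\Ell_f=\Ell_{f,\lambda}$ is the function~\eqref{witten}.
\end{theo}

\begin{proof}
Take a $\C^*$-equivariant resolution $\pi:Y\to\C^n$ which modifies only the origin. Let $t$ be the equivariant parameter, so that $\C^n$ has Chern roots $p_lt$ and $h=dt$. Let $J(t)$ be the expression~\eqref{def}, with both integrals defined by the localization formula. Its second term is
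$$
-\prod_lF(p_lt,z)\cdot F(z+dt,w).
$$
The difference of the two integrands has compact support on $Y$. So $J$ is regular at $t=0$, and $J(0)=\Psi_f$ by~\eqref{local}.

Put $a=z\sum p_l+dw$. The two relations used in the proof of Proposition~\ref{basic} hold equivariantly. Restricted to each fixed component, they give $J(t+\omega)=e^{-ka}J(t)$. They also show that $e^{-\Ei(zw+at)/12}J$ is a homogeneous function of $(t,z,w,\Lambda)$.

Suppose that $e_i$, with $i\geq0$, has non-zero weight on a fixed component. Then the component lies in $E_i$, and $e_i$ is one of its normal Chern roots. The denominator $F(e_i,z)$ in~\eqref{def} or~\eqref{e0} therefore cancels. So the first term of $J$ has poles only at torsion points of $\C/\Lambda$.

We claim that $J$ has no pole at a torsion point. After a change of basis of $\Lambda$, we may assume that the point lies in $2\pi i\QQ$. Divide $J$ by $F(z,w)$ using~\eqref{e0}, regard $a_0,\ldots,a_r$ as independent parameters, and expand in powers of $y$ and $q/y$. Each coefficient is a difference of equivariant Euler characteristics,
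$$
\chi(Y,\mathcal V)-\chi(\C^n,\mathcal V').
$$
Here $\mathcal V$ and $\mathcal V'$ are combinations of equivariant vector bundles with the same $K$-theory class over $\C^n\setminus\{0\}$. Thus $R\pi_*\mathcal V-\mathcal V'$ is a multiple of the class of $\O_{\{0\}}$, and the coefficient is a Laurent polynomial in $e^t$.

Let $P(e^t)$ be a common denominator of the localization formula, a product of factors $1-e^{kt}$. Then $PJ/F(z,w)$ is holomorphic for $|e^t|$ near $1$ and small $y$ and $q/y$. All its coefficients are divisible by $P$. So $J$ has no pole on $2\pi i\QQ$ in this range. By analytic continuation the same holds for general values of the parameters, which proves the claim.

The remaining poles of $J$ are $t_{jk}=\big(2\pi i(j+k\tau)-z\big)/d$, for $0\leq j,k<d$. They come from the second term. The residue theorem for the elliptic function $J(t)F(-t,a)$ gives
$$
\Psi_f(z,w)=-\frac1d\sum_{j,k=0}^{d-1}e^{-kw}F(-t_{jk},a)\prod_lF(p_lt_{jk},z).
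$$
The poles in $w$ are $-\lambda z+2\pi i(j'+k'\tau)/d$. At such a pole, $e^{k'z/d}$ times the residue of $e^{-kw}F(-t_{jk},a)$ equals
$$
d^{-1}e^{k\lambda z}e^{2\pi i(jk'-kj')/d}.
$$
Summing over $j',k'$ modulo $d$ leaves only $j=k=0$. Hence
$$
\Ell_f=-\epsilon\,\theta(z)^n\prod_lF(-p_lz/d,z),
$$
which is~\eqref{witten}.
\end{proof}

For such $f$, Hertling's equality~\cite{He01} says that $\sum(\alpha-n/2)^2=\mu(n-2\lambda)/12$. To extend it, let $J_2(m)$ be the number of elements of order $m$ in $(\QQ/\Z)^2$, and put
$$
\mathcal Z_f(s)=\epsilon\Big(\frac{\Zt(s)-1}{s}+\sum_{m\geq1}J_2(m)\,\Zt^{(m)}(s)\Big).
$$

\begin{theo}\label{var}
For every isolated singularity,
$$
\mu=\sum_{s_0}\Res_{s=s_0}\mathcal Z_f(s),\qquad
\sum_\alpha\Big(\alpha-\frac n2\Big)^2=\frac1{12}\sum_{s_0}\Res_{s=s_0}\,(n+2s)\,\mathcal Z_f(s).
$$
On an embedded $\Q$-resolution, let $\mathcal S_k$ be the set of strata lying on exactly $k$ branches of the total transform. Then
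\begin{multline}\label{varQ}
12\sum_\alpha\Big(\alpha-\frac n2\Big)^2=n\mu-2\epsilon\sum_{S\in\mathcal S_1}\chi(S)\Big(\frac{m_S\,\nu_1}{N_1}-\frac1{m_S}\Big)\\
+2\epsilon\sum_{S\in\mathcal S_2}\chi(S)\,\frac{|G_S|\,m_S^2}{N_1N_2},
\end{multline}
where $N_1,N_2,\nu_1$ are the local data of $S$.
\end{theo}

\begin{proof}
Fix $\rho$ larger than $1$ and than every $\nu_i/N_i$. By the proof of Proposition~\ref{limits}(3), the function $z^{n+1}R(z,sz)$ is holomorphic for $|s|=\rho$ and $|z|\leq\varepsilon$. Here $\varepsilon$ can be chosen uniformly for $\mathrm{Im}\,\tau\geq1/2$. Its value at $z=0$ is $\epsilon\mathcal Z_f(s)$ plus a constant. For small $z$,
$$
\Ell_f=\frac{\epsilon\,\theta(z)^n}{2\pi i}\oint_{|s|=\rho}R(z,sz)\,z\,ds.
$$
So $\Ell_f$ is holomorphic at $z=0$, with value $\sum\Res\mathcal Z_f$. This value is $\mu$ by Theorem~\ref{main}(2).

Insert the factor $e^{-(n+2s)\Ei z^2/24}$ in the integral. By~\eqref{hom} and the formula for $\sigma$, the result is homogeneous of degree $0$ in $(z,\Lambda)$. Its coefficient of $z^2$ is therefore holomorphic in $\tau$ and modular of weight $2$ for $SL(2,\Z)$. It is bounded as $\mathrm{Im}\,\tau\to\infty$, by~\eqref{lim} and Cauchy's formula on $|z|=\varepsilon$. Such a modular form is zero.

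Hence the coefficient of $z^2$ in $\Ell_f$ is $\frac{\Ei}{24}\sum\Res(n+2s)\mathcal Z_f$. By Theorem~\ref{main}(2) it tends to $\frac12\sum(\alpha-n/2)^2$, while $\Ei$ tends to $1$. This proves the second formula.

Finally, $\sum_{m|m_S}J_2(m)=m_S^2$. So Proposition~\ref{Qres} gives
\begin{equation}\label{ZQ}
\epsilon\,\mathcal Z_f(s)=-\frac1s+\sum_S\frac{\chi(S)\,|G_S|\,(m_S^2+1/s)}{\prod_i(\nu_i+N_is)}.
\end{equation}
The sum of the residues of $s\mathcal Z_f$ is the coefficient of $s^{-2}$ in the expansion of $\mathcal Z_f$ at infinity. Using $|G_S|=N_1/m_S$ on $\mathcal S_1$, one obtains~\eqref{varQ}.
\end{proof}

If $\mathcal Z_f=\sum\mu_\lambda/(s+\lambda)$ has only simple poles, the theorem reads
$$
\mu=\sum_\lambda\mu_\lambda,\qquad\sum_\alpha\Big(\alpha-\frac n2\Big)^2=\sum_\lambda\mu_\lambda\,\frac{n-2\lambda}{12}.
$$
Thus each pole contributes as a weighted homogeneous singularity would. Note that $\mathcal Z_f$ has no pole at $s=0$, by Propositions~\ref{basic}(3) and~\ref{limits}(3). Also, $m_S=1$ on the strict transform, so its factor $s+1$ cancels in~\eqref{ZQ}.

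\begin{ex}
Let $f=(x_2^2-x_1^3)^2-4x_1^5x_2-x_1^7$, the branch $x_2=x_1^{3/2}+x_1^{7/4}$. Two weighted blow-ups give an embedded $\Q$-resolution, with $(N,\nu)=(12,5)$ and $(26,11)$.

The first divisor has singular points of orders $2$ and $3$, where $m_S=6$ and $m_S=4$. The second has one of order $2$, where $m_S=13$. Each open stratum has Euler characteristic $-1$. The two double points are smooth points of the ambient surface, with $m_S=2$ and $m_S=1$. From~\eqref{ZQ},
$$
\mathcal Z_f(s)=\frac{2}{s+5/12}+\frac{14}{s+11/26}.
$$
Hence $\mu=16$ and $\sum(\alpha-1)^2=721/468$. This agrees with the spectrum, whose part below $1$ is
$$
\tfrac5{12},\ \tfrac{11}{12},\ \tfrac{15}{26},\ \tfrac{17}{26},\ \tfrac{19}{26},\ \tfrac{21}{26},\ \tfrac{23}{26},\ \tfrac{25}{26}.
$$
By Theorem~\ref{main}(4), $\Ell_f$ has non-zero summands of the two indices $7/12$ and $15/26$.
\end{ex}

\section{Elliptic Genus of Thom--Sebastiani Sums}\label{sums}

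Let $g$ be a second isolated singularity, in $n'$ other variables, and let $f\oplus g$ be the sum. Primes denote the data of $g$. The next result is an elliptic counterpart of the motivic Thom--Sebastiani theorem~\cite{DL99}.

\begin{theo}\label{TS}
For general $z$ and $w$,
$$
\Psi_{f\oplus g}(z,w)=-\sum_{t_0}\ \Res_{t=t_0}\ \Psi_f(z,t)\,\Psi_g(z,w-t),
$$
where $t_0$ runs through the poles of $\Psi_f(z,\cdot)$ modulo $\Lambda$. Consequently,
$$
\Ell_{f\oplus g,\lambda}=\sum_{\lambda_1+\lambda_2=\lambda}\Ell_{f,\lambda_1}\Ell_{g,\lambda_2},\qquad\Ell_{f\oplus g}=\Ell_f\cdot\Ell_g.
$$
\end{theo}

\begin{proof}
\emph{Step 1: a resolution.} By Lemma~\ref{models}, choose models $\bar f:X\to\P^1$ and $\bar g:X'\to\P^1$ such that $0$ is the only common critical value of $\bar f$ and $-\bar g$. The divisor $\{\bar f=-\bar g\}\subset X\times X'$ has class $h+h'$ and gives a model of $f\oplus g$. Take local resolutions $Y$ and $Y'$.

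The divisors $E_i\times Y'$ and $Y\times E'_j$, for $i,j\geq1$, correspond to the rays of the orthant $\R_{\geq0}^{r+r'}$. On it consider the linear forms
$$
N=(N_i\,;\,0),\qquad N'=(0\,;\,N'_j),\qquad\nu=(\nu_i\,;\,\nu'_j).
$$
Repeated star subdivision of two-dimensional cones gives a regular fan on whose cones $\min(N,N')$ is linear~\cite{DP85}. Let $\widetilde Y\to Y\times Y'$ be the corresponding sequence of blow-ups.

We check that $\widetilde Y$ resolves the model. Only points over $\bar f=\bar g=0$ matter. Write $\bar f=u^N\varphi$ and $\bar g=v^{N'}\psi$, where $\varphi$ and $\psi$ are units or equations of $E_0$ and $E_0'$. By symmetry we may assume that $u^N$ divides $v^{N'}$ near the given point of $\widetilde Y$. The residual divisor is then
$$
\varphi+(v^{N'}/u^N)\,\psi=0.
$$
Suppose that it passes through the point. If $\varphi$ vanishes there, differentiate along $\partial/\partial\varphi$. Otherwise the equation is $1+\bar g/\bar f=0$, and we differentiate along a logarithmic vector field on $Y$ which sends $\bar f$ to $\bar f$. In both cases the field lifts to a logarithmic field on $\widetilde Y$, and the derivative is non-zero. So the residual divisor is smooth and transversal to all strata. The divisor of a ray with primitive generator $b$ has numerical data $\min(N(b),N'(b))$ and $\nu(b)$.

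\emph{Step 2: pushing forward.} Put $e=(e_1,\ldots,e_r;e_1',\ldots,e'_{r'})$, regarded for the moment as a general complex vector. For a maximal cone with generators $b_l$, write $e=\sum x_lb_l$. For a linear form $a$, let $\Theta_-(a)$ be the sum of $\prod_lF(x_l,a(b_l))$ over the maximal cones on which $N\leq N'$. Let $\Theta_+(a)$ be the sum over the others. By~\eqref{fay}, a star subdivision does not change the total sum. Thus $\Theta_-+\Theta_+$ is the single product attached to the orthant.

The logarithmic tangent bundle of $\widetilde Y$ is pulled back from $Y\times Y'$. The morphism $\widetilde Y\to Y\times Y'$ is a smooth base change of a toric morphism, taken modulo the torus. So push-forwards along it are given by the toric localization formula, cf.~\cite{BL05}. With $c=z+h+h'$, the first integral of~\eqref{def} for $f\oplus g$ becomes
$$
\int_{Y\times Y'}\frac{\el(Y)\el(Y')}{\prod_{i\geq1}F(e_i,z)\prod_{j\geq1}F(e'_j,z)}\cdot\Sigma,
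$$
where
$$
\Sigma=\Theta_-(z\nu+wN)\,F(c-N(e),w)+\Theta_+(z\nu+wN')\,F(c-N'(e),w).
$$
The integrand is a power series in $e$, into which the classes are substituted.

\emph{Step 3: residues.} By~\eqref{per}, the two functions
$$
\Xi_\pm(t)=\Theta_\pm\big(z\nu+tN+(w-t)N'\big)\,F(c-N(e),t)\,F(c-N'(e),w-t)
$$
are elliptic in $t$. Their poles are $0$, $w$, and torsion translates of the points
$$
-\frac{z\nu(b)+wN'(b)}{N(b)-N'(b)}.
$$
Let $\mathcal P$ be the set of poles coming from rays with $N(b)>N'(b)$. For general $z,w$, it is disjoint from $\{0,w\}$ and from the poles of the other rays, as the sign of the coefficient of $z$ shows.

Thus $\Xi_-$ has no pole in $\mathcal P$, and the poles of $\Xi_+$ lie in $\mathcal P\cup\{0,w\}$. The residue theorem gives
$$
\Sigma=-\Res_{t=w}\Xi_-+\Res_{t=0}\Xi_+=-\sum_{t_0\in\mathcal P\cup\{w\}}\Res_{t=t_0}(\Xi_-+\Xi_+).
$$
So the integral of Step 2 is $-\sum_{\mathcal P\cup\{w\}}\Res\int U(t)\,U'(w-t)$, where
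$$
U(t)=\el(Y)\prod_{i\geq1}\frac{F(e_i,\nu_iz+N_it)}{F(e_i,z)}\,F\big(c-N(e),t\big)
$$
and $U'$ is defined in the same way.

Write $U=U_0+U_1$, with $U_0=\el(X)F(c,t)$, and likewise $U'=U'_0+U'_1$. The class $U_1$ is supported over $o$, so it is killed by $h$. Both summands have the multiplier $e^{-kc}$, so the four products $U_a(t)U'_b(w-t)$ are elliptic in $t$. The residue of $U_1$ at $t=0$ is a class on $Y$ whose integral is zero, by Theorem~\ref{BL}. The four products contribute as follows.
\begin{itemize}
\item $U_0U_0'$ gives $\int\el(X\times X')F(c,w)$, which is the term subtracted in~\eqref{def}.
\item $U_1U_0'$ has all its poles in $\mathcal P\cup\{0,w\}$. It gives its residue at $0$, whose integral is zero.
\item $U_0U_1'$ has no pole in $\mathcal P$, and its residue at $w$ has integral zero.
\item $U_1U_1'$ integrates to $\Psi_f(z,t)\Psi_g(z,w-t)$, by~\eqref{local}. This function is regular at $t=w$.
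\end{itemize}
This proves the first formula.

Taking a further residue in $w$ gives
$$
\Res_{w_0}\Psi_{f\oplus g}=-\sum_{t_0}\Res_{t_0}\Psi_f\cdot\Res_{w_0-t_0}\Psi_g.
$$
The slopes $\lambda$ and the torsion points add, the weights $e^{\beta z}$ multiply, and $-(-1)^{n+n'-1}=(-1)^{n-1}(-1)^{n'-1}$. The formulas for the elliptic genus follow.
\end{proof}

Since $\Ell_{x^2}=1$, the elliptic genus does not change when squares of new variables are added. Moreover, the largest index occurring in $\Ell_f$ is additive under Thom--Sebastiani sums, and so is the smallest.

\section{Why Quasi-Jacobi? A Double Pole}\label{why}

Hertling conjectured that the variance of the spectrum is at most $(n-2\alpha_{\min})/12$. Becerra, Katzarkov and Lupercio~\cite{BKL26} disproved this with the Yomdin--L\^e singularity
$$
f=x_1^7+x_2^7+x_1x_3^6+x_2^5x_3x_4+x_1^3x_2x_4^3+x_4^8,
$$
for which $\alpha_{\min}=4/7$. We show that the excess is due to a summand of positive depth.

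By~\cite{BKL26}, the projectivized tangent cone is a septic surface with one singular point. That point is semi-weighted homogeneous, with principal part $g=x_1^3x_2+x_2^5x_3+x_1x_3^6$. The weights are $(25,16,11)$, the degree is $91$, and the Milnor number is $90$. The septic therefore has Euler characteristic $189-90=99$.

Blow up the origin, and then blow up the singular point with weights $(25,16,11,91)$. This is an embedded $\Q$-resolution, with $(N_1,\nu_1)=(7,4)$ and $(N_2,\nu_2)=(728,416)$. Both ratios equal $4/7$.

The ambient space has four singular points. Three of them lie on $E_0\cap E_1\cap E_2$. The fourth, $P$, has order $91$ and lies on $E_2$ only. The group of order $91$ acts freely on $\{g=-1\}$, and the quotient has Euler characteristic $1$. The strata in $\mathcal S_1\cup\mathcal S_2$ are listed below.
$$
\begin{array}{c|cccccc}
S&E_1^\circ&E_2^\circ\setminus P&P&E_{\{0,1\}}^\circ&E_{\{0,2\}}^\circ&E_{\{1,2\}}^\circ\\ \hline
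\chi(S)&-95&-1&1&98&1&1\\
|G_S|&1&1&91&1&1&1\\
m_S&7&728&8&1&1&7
\end{array}
$$
A'Campo's formula for embedded $\Q$-resolutions gives $\mu=1386$, and~\eqref{varQ} gives
$$
\sum_\alpha(\alpha-2)^2=330+\frac1{728}.
$$
This is the value found in~\cite{BKL26} by another method. Hertling's bound would be $330$.

By~\eqref{ZQ}, the only pole of $\mathcal Z_f$ is $-4/7$, and its order is at most two. Theorem~\ref{var} then yields
$$
\mathcal Z_f(s)=\frac{1386}{s+4/7}+\frac{3/364}{(s+4/7)^2}.
$$
The first term accounts exactly for Hertling's bound, and the second for the excess. By Theorem~\ref{main}(4), $\Ell_{f,4/7}$ has positive depth, so it is not a Jacobi form.

\begin{center}
\begin{large}
\textbf{Conclusion and Future Work}
\end{large}
\end{center}

For an isolated singularity, the monodromy eigenvalues are read from the constant term of $\Ell_f$, and the poles of the topological zeta functions, other than $-1$, appear among its indices. We do not know whether $\Ell_{f,\lambda}\neq0$ implies that $-\lambda$ is a root of the Bernstein--Sato polynomial. By Theorem~\ref{main}(4), this would imply that every pole of $\Zt^{(m)}$ is such a root. It also remains to decide whether $\Ell_f$ is constant in $\mu$-constant families, and to treat non-isolated singularities, for which~\eqref{local} is no longer available.

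\end{document}
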